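\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The Junta Size of Monotone Low-Depth Decision Trees\\ from Exact to Weak Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\section{Introduction}

The learning algorithm of O'Donnell and Servedio \cite{OS} for monotone decision trees raised the question of how complicated such trees can be. Verbin, and independently Servedio and Tan, proposed that a monotone tree of depth $d$ is always close to a junta on $\mathrm{poly}(d)$ variables (see \cite{Open}). Kane \cite{Kane} refuted this. Let $K(d,\epsilon)$ be the least $k$ such that every monotone $f:\{-1,1\}^n\to\{-1,1\}$ of decision tree depth at most $d$ differs from some $k$-junta on at most an $\epsilon$-fraction of inputs. Kane's theorem is that $\log K(d,\epsilon)=\Omega(\sqrt d)$ for one sufficiently small constant $\epsilon$.

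In the other direction, such an $f$ has total influence $I(f)\le\sqrt d$ by \cite{OS}. Friedgut \cite{Friedgut} proved that every Boolean $f$ is $\epsilon$-close to a junta on $\exp(O(I(f)/\epsilon))$ variables. Hence, as noted in \cite{Kane},
\begin{equation}\label{known}
\log K(d,\epsilon)=O(\min\{d,\sqrt d/\epsilon\}).
\end{equation}
This leaves open whether a small junta can always achieve error $0.49$, and more generally how $K$ depends on $\epsilon$. We prove the following. Logarithms are natural unless a base is shown.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that for $d\ge C$, $\epsilon>0$ and $\delta:=1-2\epsilon\ge d^{-1/2}$,
\[
c\min\Big\{d,\ \log d+\frac{\delta\sqrt d}{\epsilon}\Big\}\le\log K(d,\epsilon)\le C\min\Big\{d,\ \log d+\frac{\delta\sqrt{d\log(2/\delta)}}{\epsilon}\Big\}.
\]
\end{theorem}

Thus Kane's theorem holds for \emph{every} constant $\epsilon<1/2$. It even holds, with junta size $\exp(d^{\Omega(1)})$, for $\epsilon=1/2-d^{-0.49}$. The two bounds match up to a constant factor when $\epsilon$ is bounded away from $1/2$, and also when $\delta\le\sqrt{(\log d)/d}$. For $\delta<d^{-1/2}$ we have $K\le\mathrm{poly}(d)$, since $K$ is nonincreasing in $\epsilon$. In the remaining range the upper bound improves on \eqref{known}, but a gap of at most $O(\sqrt{\log(2/\delta)})$ remains. We expect the lower bound to be the truth there, and have not been able to prove it.

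For very small error we determine $K$ itself asymptotically. Note that $K(d,0)$ is the largest number of relevant variables of a monotone function of depth $d$. Wellens \cite{Wellens} proved $K(d,0)\le 2^{d-2}+2$ and conjectured that $K(d,0)=o(2^d)$. We prove this conjecture in a sharp form.

\begin{theorem}\label{exact}
If $0\le\epsilon=o(d^{-1/2})$, then $K(d,\epsilon)=(1+o(1))\,2^d/\sqrt{2\pi d}$.
\end{theorem}

The lower bound here comes from Wegener's monotone address function \cite{Wegener}. That function reads $d-1$ bits. If exactly $\lfloor (d-1)/2\rfloor$ of them equal $1$, it outputs a further variable indexed by these bits. It outputs $1$ if there are more, and $-1$ if there are fewer. Theorem \ref{exact} says that this function is asymptotically extremal.

Kane's example replaces the middle layer by the inputs that satisfy exactly one term of Talagrand's random DNF \cite{Talagrand}. Chen, De, Li, Nadimpalli and Servedio \cite{CDLNS}, following O'Donnell and Wimmer \cite{OW}, showed that with terms of width $\sqrt d/\epsilon$ such inputs have measure $\Omega(\epsilon)$. Our lower bound for small $\epsilon$ simply combines their idea with Kane's. For $\epsilon$ near $1/2$ we need a different mechanism. We use narrow terms, of which many are satisfied at once, and let them select the tribes of a tribes function \cite{BL}. The upper bound near $1/2$ starts from the hybrid argument of O'Donnell, Saks, Schramm and Servedio \cite{OSSS}, into which we insert a complex noise parameter.

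Throughout, inputs are uniform, and no tree queries a variable twice on one path. A junta $\varphi$ has error at most $\epsilon$ exactly when its correlation $\E[f\varphi]$ is at least $\delta$. The best correlation of a junta on a set $A$ is $\E\,|\E[f\mid x_A]|$. We write $h=E_ih+x_iD_ih$, where $E_ih$ and $D_ih$ do not depend on $x_i$, and $E_W$ denotes averaging over the coordinates in $W$. For monotone Boolean $f$ we have $D_if\in\{0,1\}$ and $\Inf_i(f)=\|D_if\|^2=\E[D_if]=\E[x_if]$. If we pad the tree with irrelevant queries so that all paths have length $d$, this gives the bound of \cite{OS} in the form
\begin{equation}\label{infl}
I(f)=\E\Big[f\sum_{i\text{ queried}}x_i\Big]\le\E|b_1+\dots+b_d|\le\sqrt d,
\end{equation}
where the $b_i$ are independent random signs.

\section{The Construction}

Our functions depend on positive integers $r,t,m,s,b$ and on sets $S_1,\dots,S_m\subseteq\{1,\dots,r\}$ of size $t$, which we draw independently and uniformly. For $x\in\{-1,1\}^r$ put
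\[
T(x)=\{i: x_j=1\text{ for all }j\in S_i\}.
\]
Attach to each $i\le m$ its own block $y_i\in\{-1,1\}^s$ of variables, and define
\[
f(x,y)=\begin{cases}
1&\text{if }|T(x)|>b,\\
1&\text{if }y_i=(1,\dots,1)\text{ for some }i\in T(x),\\
-1&\text{otherwise.}
\end{cases}
\]
Each of the first two conditions is increasing, so $f$ is monotone. After reading $x$ one needs to read at most $b$ blocks, so $f$ has depth at most $r+bs$. Kane's function is the case $s=b=1$ with $t=\Theta(\sqrt d)$.

\section{Approximation Bounds}

The lower bound in Theorem \ref{main} will be deduced from the following.

\begin{proposition}\label{lower}
There is a constant $c_1>0$ such that the following holds for large $d$ and integers $t$.
\begin{enumerate}
\item[(i)] If $\sqrt d\le t\le d/10$, some monotone $f$ of depth at most $d$ has distance at least $c_1\sqrt d/t$ from all juntas on at most $2^t/48$ variables.
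\item[(ii)] If $\log_2d\le t\le\sqrt d/2$, some monotone $f$ of depth at most $d$ has correlation at most $24t/\sqrt d$ with all $2^t$-juntas.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (i)]
Take $s=b=1$ and $r=2w$, where $w=\lfloor(d-1)/2\rfloor\ge4t$. Let $|x|$ be the number of ones in $x$. If $|x|=u$, then $\pr(i\in T(x))=p_u:=\binom ut/\binom rt$. This is true whether we fix $x$ and randomize $S_i$, or fix $S_i$ and randomize $x$ within its layer. Take $m=\lfloor1/p_w\rfloor\ge2^t$, and let
\[
\Omega=\{x: w-w/(2t)\le|x|\le w\}.
\]
This set contains at least $w/(2t)$ layers, all within $\sqrt d$ of the middle, so $\pr(\Omega)$ is at least a constant times $\sqrt d/t$.

Since $p_{u-1}/p_u=1-t/u$, on each of these layers we have $p_w\ge p_u\ge p_w(1-2t/w)^{w/(2t)}\ge p_w/4$. Thus $1/8\le mp_u\le1$, and for each $x\in\Omega$,
\[
\pr(|T(x)|=1)=mp_u(1-p_u)^{m-1}\ge1/24.
\]
Fix sets $S_i$ for which $\pr(x\in\Omega,\ |T(x)|=1)\ge\pr(\Omega)/24$. If $T(x)=\{i\}$ and a junta ignores $y_i$, the junta errs with conditional probability $1/2$. Also $\pr(x\in\Omega,\ i\in T(x))\le\pr(\Omega)/m$ for each $i$. So a $k$-junta has error at least $\frac12\pr(\Omega)(\frac1{24}-\frac km)$, which is at least $\pr(\Omega)/96$ for $k\le2^t/48$.
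\end{proof}

\begin{proof}[Proof of (ii)]
Take $r=\lfloor d/2\rfloor\ge t^2$. Let $s$ be the least positive integer with $2^s\ge r/t^2$, and let $b=2^{s+1}$. Then $bs\le(4r/t^2)\log_2d\le d/2$, so the depth is at most $d$. Define $\nu$ by $(1-2^{-s})^\nu=1/2$, so that $2^{s-1}\le\nu\le2^s$. Take $m=\lceil2^t\nu\rceil$.

We first show that $N=|T(x)|$ is concentrated near $\nu$, with both $x$ and the $S_i$ random. Its mean $\mu=m2^{-t}$ lies in $[\nu,\nu+2^{-t}]$. Counting the subsets of $S_1$ that lie in $S_2$ gives
\[
\E\,2^{|S_1\cap S_2|}\le\sum_k\binom tk(t/r)^k\le e^{t^2/r}\le1+2t^2/r.
\]
Hence $\E[N(N-1)]\le\mu^2(1+2t^2/r)$, and so $\E(N-\nu)^2\le3\nu+8\nu^2t^2/r$. Since $1/\nu\le2t^2/r$, we may fix the sets so that
\[
\E_x(N/\nu-1)^2\le14t^2/r.
\]
Let $g(x)=\E_yf(x,y)$. If $N\le b$ then $g=1-2^{1-N/\nu}$, and if $N>b\ge2\nu$ then $g=1$. In both cases $|g|\le2|N/\nu-1|$. Thus $\E|g|\le8t/\sqrt r$.

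Let $\varphi$ be a $2^t$-junta. Obtain $f'$ from $f$ by fixing to $(-1,\dots,-1)$ every block that contains a variable of $\varphi$. A given block has $i\in T(x)$ and $y_i=(1,\dots,1)$ with probability $2^{-t-s}$. Therefore $\E|f-f'|\le2\cdot2^{-s}\le2t/\sqrt r$. Given $x$, the functions $f'$ and $\varphi$ are independent, so
\[
\E[f\varphi]\le\E_x|\E_yf'|+\frac{2t}{\sqrt r}\le\E|g|+\frac{4t}{\sqrt r}\le\frac{24t}{\sqrt d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
If $\epsilon<c_1/4$, apply (i) with $t=\lfloor\min\{d/10,\ c_1\sqrt d/(2\epsilon)\}\rfloor$. Otherwise it suffices to show that $\log K=\Omega(\log d+\delta\sqrt d)$.

Recursive majority of three, of height $\lfloor\log_3d\rfloor$, is balanced and has all influences at most $2d^{-0.63}$. Revealing the coordinates of $A$ one at a time shows that $\E|\E[f\mid x_A]|\le\sum_{i\in A}\Inf_i(f)$ for balanced monotone $f$. This is less than $d^{-1/2}$ when $|A|\le d^{0.1}$, so $K>d^{0.1}$. Finally let $t=\lfloor\delta\sqrt d/25\rfloor$. If $t<\log_2d$ we are done, and otherwise (ii) gives $K>2^t$.
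\end{proof}

\section{Weak Approximation by Juntas}

The upper bound in Theorem \ref{main} will be deduced from the following.

\begin{proposition}\label{upper}
There is a constant $c_2>0$ with the following property. If $d\ge2$ and $200\log d\le t\le\sqrt d$, then every monotone $f$ of depth at most $d$ has correlation at least
\[
\frac{c_2\,t}{\sqrt{d\log(e\sqrt d/t)}}
\]
with some junta on at most $de^t$ variables.
\end{proposition}

Fix a tree for $f$. Write the input as $(x,y)$, where $x$ consists of the coordinates that are queried with probability greater than $e^{-t}$. There are at most $de^t$ of these. Put $g(x)=\E_yf(x,y)$ and $\rho=\E|g|$. We must bound $\rho$ from below. The idea is that the tree needs about $t$ bits of $x$ to locate any $y$-coordinate. So a little noise on $x$ changes the value of $f$, and monotonicity makes this change visible in $g$.

We first set up some notation for an arbitrary decision tree. For a node $v$, let $p_v=2^{-\mathrm{depth}(v)}$, let $i(v)$ be the coordinate queried at $v$, and let $vb$ be the child reached on answer $b$. For a function $h$, let $h_v$ be its restriction to $v$. For $z\in\mathbb C$, put $z_i=z$ for $x$-coordinates and $z_i=0$ for $y$-coordinates. Define $h^z_v$ by $h^z_{\mathrm{root}}=h$ and
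\[
h^z_{vb}=E_ih^z_v+z_i\,b\,D_ih^z_v,\qquad i=i(v).
\]
This operation commutes with $D_j$ for every $j$ not yet queried. We write $\ip uw=\E[uw]$ and $\|u\|^2=\E|u|^2$. Part (b) of the next lemma is Bonami's inequality \cite{Bonami} applied along a tree, and part (c) with $z=0$ is the hybrid argument of \cite{OSSS}.

\begin{lemma}\label{tree}
Let $\mathcal A$ be a set of nodes, none of which is an ancestor of another.
\begin{enumerate}
\item[(a)] If $|z|\le1$, then $\sum_{\mathcal A}p_v\|h^z_v\|^2\le\|h\|^2$. The same holds for $h_v$.
\item[(b)] If $|z|\le1/\sqrt3$, then $\sum_{\mathcal A}p_v\|h^z_v\|^2\le(\sum_{\mathcal A}p_v)^{1/2}\|h\|^2$.
\item[(c)] For all functions $F$ and $h$,
\[
\ip Fh=\sum_{v\text{ leaf}}p_v\ip{F_v}{h^z_v}+\sum_{v\text{ internal}}(1-z_{i(v)})\,p_v\ip{D_{i(v)}F_v}{D_{i(v)}h^z_v}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i=i(v)$, $\alpha=\|E_ih^z_v\|^2$ and $\beta=\|D_ih^z_v\|^2$. Then $\|h_v^z\|^2=\alpha+\beta$, and $\|h^z_{vb}\|^2=\alpha+|z_i|^2\beta+b\gamma$ with $\gamma^2\le4|z_i|^2\alpha\beta$. Averaging over $b$ and iterating gives (a). Ordinary restriction is the case where every $z_i$ is $1$.

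If $|z_i|^2\le1/3$, the average of $\|h^z_{vb}\|^4$ is at most $\alpha^2+6|z_i|^2\alpha\beta+|z_i|^4\beta^2\le(\alpha+\beta)^2$. Hence $\sum_{\mathcal A}p_v\|h^z_v\|^4\le\|h\|^4$, and (b) follows by Cauchy--Schwarz.

For (c), the average over $b$ of $\ip{F_{vb}}{h^z_{vb}}$ is $\ip{F_v}{h^z_v}-(1-z_i)\ip{D_iF_v}{D_ih^z_v}$. Sum this identity over the internal nodes with weights $p_v$.
\end{proof}

We also use the following case of Hadamard's three circles theorem. If $\Psi$ is analytic near the closed unit disc, $|\Psi|\le1$ on that disc, and $|\Psi|\le\theta\le1$ on $|z|=1/\sqrt3$, then
\begin{equation}\label{circles}
|\Psi(1-\eta)|\le\theta^{\eta}\qquad\text{for }0\le\eta\le1/3.
\end{equation}

An \emph{$\eta$-noisy run} of a tree on $x$ answers each $y$-query with a fresh random bit. It answers a query to $x_j$ with $x_j$ with probability $1-\eta$, and with a fresh random bit otherwise.

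\begin{lemma}\label{onerun}
Let $F(x,y)$ be a monotone Boolean function computed by a tree of depth at most $d$, and let $G=\E_yF$. Let $W$ be a set of $y$-coordinates such that every other $y$-coordinate is queried with probability at most $\theta^4\le1$. Truncate the tree in any way, and make an $\eta$-noisy run on a uniform $x$, where $\eta\le1/3$. Let $\sigma$ be the probability that the run stops before reaching an original leaf. Let $\phi$ be the expectation of $\sum_jD_jG(x)$, summed over the $x$-coordinates $j$ that the run queries. Then
\[
\|E_WF\|^2\le\E|G|+\sigma+\eta\phi+3(2+\eta\sqrt d)\,\theta^\eta.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{tree}(c) to the truncated tree with $h=E_WF$. This gives
\[
\|h\|^2=A(z)+X(z)+Y(z),
\]
where the polynomials $A,X,Y$ collect the terms of the leaves, the $x$-queries and the $y$-queries respectively.

Let $|z|\le1$. By Lemma \ref{tree}(a) and Cauchy--Schwarz, $|A(z)|\le1$. The same argument, applied to the nodes querying each fixed $j$, gives
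\[
|X(z)|\le|1-z|\sum_j\|D_jF\|\,\|D_jh\|\le|1-z|\,I(F)\le|1-z|\sqrt d.
\]
Hence $|Y(z)|\le2+|1-z|\sqrt d$. Since $D_ih=0$ for $i\in W$, Lemma \ref{tree}(b) similarly gives $|Y(z)|\le\theta I(F)\le\theta\sqrt d$ on $|z|=1/\sqrt3$. Because $\mathrm{Re}(1-z)\ge0$ on the disc, the function
\[
\Psi(z)=\frac{Y(z)}{3(2+(1-z)\sqrt d)}
\]
satisfies the hypotheses of \eqref{circles}. So $|Y(1-\eta)|\le3(2+\eta\sqrt d)\theta^\eta$.

Now take $z=1-\eta$. The noisy run reaches $v$ with probability $p_v$. Given that it does, the coordinates of $x$ are independent. Those queried above $v$ have mean $z$ times the answer given, and the others are uniform. The function $h^z_v$ is the average of $h$ over the coordinates queried above $v$, using this law for $x$-coordinates and the uniform law for $y$-coordinates. Thus $h^z_v$ is monotone and bounded by $1$. Since $\E_yh=G$, we also have
\[
\E h^z_v=\E[G(x)\mid v]\quad\text{and}\quad\E D_jh^z_v=\E[D_jG(x)\mid v]
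\]
for each unqueried $x$-coordinate $j$. At an original leaf $F_v$ is constant, so $A(z)\le\E|G|+\sigma$. Finally $0\le D_jF_v\le1$ and $D_jh^z_v\ge0$, so $X(z)\le\eta\phi$.
\end{proof}

To overcome the factor $\eta\sqrt d$ in Lemma \ref{onerun}, we need $\eta$ to be logarithmically larger than $1/t$. We recover the square root of this loss by running the tree several times. Put
\[
M=\lceil\log(e\sqrt d/t)\rceil,\qquad\eta=100M/t.
\]
Our assumptions give $M\le\frac12\log d$, and so $\eta\le1/4$.

Make $M$ successive runs of the tree for $f$ on the same uniform $x$. The runs are $\eta$-noisy, with one exception. The first time that $x_j$ is queried we \emph{read} its true value and give a noisy answer, but in later runs we answer with the true value. Let $Z$ be the running sum of the answers given at first reads. Halt the whole procedure as soon as $|Z|\ge4\sqrt{Md}$.

The sum $Z$ is a martingale with at most $Md$ steps of size $1$. By Kolmogorov's inequality we halt in this way with probability at most $1/16$. Let $\Phi_m\ge0$ be the expectation of $\sum_jD_jg(x)$ over the coordinates first read in run $m$, and let $\Phi=\sum_m\Phi_m$. Given the past, the unread coordinates are uniform. Therefore the final value of $Z$ satisfies $\E[gZ]=(1-\eta)\Phi$. As $|Z|\le5\sqrt{Md}$, we get
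\begin{equation}\label{Phi}
\Phi\le7\rho\sqrt{Md}.
\end{equation}

Fix $m$ with $\Phi_m\le\Phi/M$. Let $\omega$ be the full record of the first $m-1$ runs, and let $f_\omega$ be the restriction of $f$ to the true values read in them. The restricted tree computes $f_\omega$. Let $W=W(\omega)$ be the set of $y$-coordinates that it queries with probability greater than $e^{-t/2}$. By Markov's inequality, $\pr(i\in W)\le e^{-t/2}$ for every $y$-coordinate $i$.

Given $\omega$, run $m$ is a noisy run of a truncation of the restricted tree. Apply Lemma \ref{onerun} to $f_\omega$ with $\theta=e^{-t/8}$, and average over $\omega$. The error term is at most $3(2+100Me^{M-1})e^{-12.5M}\le0.01$, so
\begin{equation}\label{small}
\E\|E_Wf_\omega\|^2\le\rho+\tfrac1{16}+100\Phi/t+0.01.
\end{equation}
It remains to show that averaging over $W$ loses little.

\begin{lemma}\label{Wlemma}
We have $1-\E\|E_Wf_\omega\|^2\le\sqrt{200\Phi/t}+e^{-6}$.
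\end{lemma}

\begin{proof}
Once their random bits are fixed, the first $m-1$ runs form a decision tree that reads only $x$-coordinates and has leaves $\omega$. Define $f^z_\omega$ using this tree, so that $f^1_\omega=f_\omega$. Below we apply Lemma \ref{tree} to this tree and then average over the random bits. Let $\Pi=\mathrm{id}-E_{W(\omega)}$ and
\[
B(z)=\E\ip{\Pi f_\omega}{\Pi f^z_\omega}.
\]
We want to bound $B(1)$. By Lemma \ref{tree}(a), $|B|\le1$ on the unit disc. For $|z|=1/\sqrt3$, the Poincar\'e inequality, Lemma \ref{tree}(b) and Jensen's inequality give
\[
\E\|\Pi f^z_\omega\|^2\le\E\sum_{i\in W}\|D_if^z_\omega\|^2\le\sum_{i}\pr(i\in W)^{1/2}\,\Inf_i(f)\le e^{-t/4}\sqrt d\le e^{-t/8}.
\]
So $|B|\le e^{-t/16}$ on this circle. Now let $z=1-100/t$. By \eqref{circles}, $|B(z)|\le e^{-6}$.

For this real $z$ we have $D_jf^z_v\le1$ and $D_jf_v\ge0$. Lemma \ref{tree}(c) with $F=h=f$ therefore gives
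\[
1-\E\ip{f_\omega}{f^z_\omega}\le\frac{100}t(\Phi_1+\dots+\Phi_{m-1})\le\frac{100\Phi}t.
\]
Hence $|B(1)-B(z)|^2\le\E\|f_\omega-f^z_\omega\|^2\le200\Phi/t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
We may assume that $\rho\le1/2$. Put $a=100\Phi/t$. Adding \eqref{small} to Lemma \ref{Wlemma} gives $a+\sqrt{2a}\ge0.42$, so $a\ge1/20$. By \eqref{Phi}, $\rho\ge t/(14000\sqrt{Md})$. Since $M\le2\log(e\sqrt d/t)$, the junta $\mathrm{sign}(g)$ has the required correlation.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Put
\[
t=\max\big\{200\log d,\ C_2\,\delta\sqrt{d\log(2/\delta)}\big\},\qquad C_2=\max\{2,1/c_2\}.
\]
Then $e\sqrt d/t\le2/\delta$. If $d$ is large and $\delta$ is below a suitable absolute constant, then $t\le\sqrt d$, and Proposition \ref{upper} gives $K\le de^t$. For larger $\delta$ the bound follows from \eqref{known}. Finally, $K\le2^d$ always holds.
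\end{proof}

\section{The Number of Relevant Variables}

The monotone address function has $\binom{d-1}{\lfloor(d-1)/2\rfloor}=(1+o(1))2^d/\sqrt{2\pi d}$ indexed variables. Each one that a junta omits adds $2^{-d}$ to its error. This proves the lower bound in Theorem \ref{exact}. The upper bound follows from the next proposition.

\begin{proposition}\label{count}
A monotone function of depth at most $d$ has at most $(1+O(d^{-1/4}))\,2^d/\sqrt{2\pi d}$ relevant variables.
\end{proposition}

For a set $V$ of variables, let $x^{V+}$ and $x^{V-}$ be obtained from $x$ by setting all of $V$ to $1$ and to $-1$ respectively. Put $\Delta(f,V)=\pr(f(x^{V+})\ne f(x^{V-}))$. Like Wellens's argument \cite{Wellens}, the next proof looks at the variables shared by the two subtrees of a node.

\begin{lemma}\label{coalition}
If $f$ is monotone of depth at most $r$, and every variable in $V$ is relevant to $f$, then $|V|\le2^{r-1}\Delta(f,V)$.
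\end{lemma}

\begin{proof}
We use induction on $r$. The claim is trivial if $f$ is constant. Otherwise let the root query $j$, with subfunctions $f_-\le f_+$. Let $V_\pm$ be the set of variables in $V$ that are relevant to $f_\pm$, so that $V\setminus\{j\}=V_+\cup V_-$. Write $\Delta=\Delta(f,V)$ and $\Delta_\pm=\Delta(f_\pm,V_\pm)$. By induction, $|V_\pm|\le2^{r-2}\Delta_\pm$.

If $j\notin V$, then $\Delta=(\Delta_++\Delta_-)/2$ and we are done. So suppose that $j\in V$. Then
\[
\Delta=\pr(f_+(x^{V+})=1)-\pr(f_-(x^{V-})=1)\ge\max\{\Delta_+,\Delta_-\}.
\]
If $V_+$ and $V_-$ intersect, then $|V|\le|V_+|+|V_-|\le2^{r-1}\Delta$.

If they are disjoint, compare $f_-$ and $f_+$ at an input where $V_-$ is set to $1$ and $V_+$ is set to $-1$. This shows that $f_-(x^{V+})\le f_+(x^{V-})$ for all $x$. Hence $\Delta\ge\Delta_++\Delta_-$, and $|V|-1\le2^{r-2}\Delta$. That suffices when $|V|\ge2$. When $V=\{j\}$, the number $\Delta$ is a positive multiple of $2^{1-r}$, because $f_\pm$ have depth at most $r-1$.
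\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
Assume that $d$ is large, and pad the tree with irrelevant queries so that every leaf has depth $d$. Put $r=\lceil\log_2d\rceil$, $\ell=d-r$ and $w=\lfloor\ell/2-d^{3/4}\rfloor$. Call the first $\ell$ queries the \emph{top} of the tree. For a node $u$ at depth $\ell$, let $\mathcal T_u$ be the subtree below it. Discard the variables that appear
\begin{itemize}
\item in the top of the tree, or
\item in more than $d^{3/4}$ of the subtrees $\mathcal T_u$, or
\item in some $\mathcal T_u$ such that the path to $u$ has fewer than $w$ answers of one of the two signs.
\end{itemize}
These classes have sizes at most $2^d/d$, $2^d/d^{3/4}$ and (by Hoeffding's inequality) $2^{d+1}e^{-2\sqrt d}$. So it suffices to bound the set $L$ of relevant variables that remain. Assign each variable of $L$ to one node $u$ at depth $\ell$ such that it is relevant to $f_u$. Let $V_u$ be the set assigned to $u$.

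For $j$ queried on the path to $u$, let $V_{u,j}$ consist of the variables of $V_u$ that appear in no $\mathcal T_{u'}$ whose path leaves the path to $u$ at the query to $j$. Each variable of $V_u$ is missing from $V_{u,j}$ for at most $d^{3/4}$ values of $j$. If $x$ reaches $u$ and $j$ is on the path to $u$, let $a_j(x)$ be the indicator that setting all of $V_{u,j}$ to $-x_j$ changes the value of $f$. Otherwise put $a_j(x)=0$.

We claim that $\Inf_j(f)\ge2\E a_j$. Let $x<x'$ differ only in coordinate $j$. Then $j$ is queried in the top on both inputs or on neither. In the first case, let them reach $u$ and $u'$, and write $V=V_{u,j}$ and $V'=V_{u',j}$. Neither set appears in the top, $V$ does not appear in $\mathcal T_{u'}$, and $V'$ does not appear in $\mathcal T_u$. Set $V$ to $1$ and $V'$ to $-1$ in both inputs. Monotonicity then gives the middle inequality in
\[
f(x)\le f(x^{V+})\le f\big((x')^{V'-}\big)\le f(x').
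\]
Thus in either case $a_j(x)+a_j(x')\le\mathbf 1[f(x)\ne f(x')]$. Averaging proves the claim.

Now fix $u$ with $V_u\ne\emptyset$. On the path to $u$, choose $w$ disjoint pairs $(j,j')$ with answer $-1$ at $j$ and answer $1$ at $j'$. For such a pair let $U=V_{u,j}\cap V_{u,j'}$. If $x$ reaches $u$ and $f(x^{U+})\ne f(x^{U-})$, then $a_j(x)+a_{j'}(x)\ge1$. By Lemma \ref{coalition},
\[
\E[a_j+a_{j'}\mid u]\ge\Delta(f_u,U)\ge2^{1-r}|U|.
\]
Each variable of $V_u$ lies in $U$ for at least $w-d^{3/4}$ of the pairs. Summing over the pairs and over $u$,
\[
I(f)\ge2\sum_u2^{-\ell}\,2^{1-r}(w-d^{3/4})|V_u|=(1-O(d^{-1/4}))\,2d\cdot2^{-d}|L|.
\]
On the other hand, \eqref{infl} gives $I(f)\le\E|b_1+\dots+b_d|=(1+O(1/d))\sqrt{2d/\pi}$. Comparing the two estimates bounds $|L|$ as required.
\end{proof}

\end{document}
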